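# An elementary proof of the Frobenius structure theorem for cluster varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mandel proved that constant terms of products of cluster theta functions are descendant log Gromov–Witten invariants, and that they determine the multiplication. We reprove this by showing that both sides count the solutions of one explicit system of equations. The proof uses no degeneration formula, multiple cover formula, tropical correspondence theorem, punctured invariants or Berkovich geometry. It also shows that the invariants are naive counts even when the interior contains complete curves.

## 1. Introduction

The Frobenius structure conjecture [GHK1, arXiv v1, Conj. 0.8] predicts that counts of rational curves through a general point determine the mirror algebra of a log Calabi–Yau pair. The following results are known.

- Mandel [M, Thms. 1.1, 1.5] proved it for cluster log pairs and identified the algebra with the theta algebra of [GHKK]. He passes from theta functions to tropical curves [M2], and then to toric log invariants [MR]. He then applies a toric transversality theorem, a degeneration formula and a multiple cover formula.
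- Keel and Yu [KY] proved the naive version for smooth affine varieties containing a torus, using Berkovich geometry. Johnston [J] compared their counts with log invariants using punctured maps.
- Argüz and Bousseau [AB] proved it for blow-ups of toric varieties along disjoint smooth hypersurfaces of the boundary, using [J], [AG] and punctured invariants.
- In the smooth affine case, Fei [F] expresses the Keel–Yu counts by polynomial congruences. Budur [B] recovers the traces from formal loops when his mirror is smooth, using [J].

As far as I know, only Mandel's proof covers all cluster log pairs, which may be orbifolds and need not have affine interior.

**What is new.** A rational curve meeting the torus is a product of linear factors. The curves we need are the solutions of explicit equations (2) in the roots. The proof has three steps.

1. Roots of different colours cannot collide (§§3–4). This one fact shows that the log invariants count solutions (§5), and that the constants in the equations may be perturbed (§6.1).
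2. The perturbed solutions are counted by trees, and the same trees count broken lines (§§6.2–6.3).
3. Inclusion–exclusion removes solutions with equal roots. Its coefficients are those of $\log(1+z)$. This replaces the degeneration and multiple cover formulas (§6.4).

The proof also removes the hypothesis "interior-curve free" from [M, Thm. 1.1].

**Scope.** Mandel's theorems end by describing the theta algebra as a ring of functions on a formal version, or a partial compactification, of the Langlands dual $\mathcal X$-space. This description involves no curves, and [M, Rem. 3.6] takes it from [GHK2, §3.2] and [GHKK, Thm. 0.3]. We obtain the same theta algebra, so the description transfers as it does there. We construct the embedding into the formal seed charts. We neither use nor reprove the quoted equality with the ring of all global functions, which is a case of the full Fock–Goncharov conjecture.

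**Borrowed ideas.** Lemma 3 is an explicit form of the free curve argument in [KY]. Counting over a valued field and the effectivity argument also follow ideas of [KY]. Formula (4) is a case of Weil reciprocity. Nilpotent perturbation is from [GPS], and lifting trees in coordinates is close to [T]. Inclusion–exclusion for distinct roots appears for Bethe equations in [KN]. Non-degeneracy by lowest terms is as in [M2].

## 2. Statement and background

### 2.1. Cluster log pairs

Let $\Bbbk$ be algebraically closed of characteristic zero. Let $T$ be a torus with cocharacter lattice $N$ and characters $\chi^m$, $m\in M$. We write $y^m=\chi^m(y)$, and $|v|$ for the divisibility of $v\in N$.

A seed gives a finite set $I$ of *colours*, nonzero $v_i\in N$, primitive $m_i\in M$, and positive integers $l_i,d_i$ with
$$d_i\langle m_i,v_{i'}\rangle=-d_{i'}\langle m_{i'},v_i\rangle. \tag{1}$$
In the notation of [M], $v_i=\pi_2(e_i)$ and $l_im_i=\pi_1(e_i)$ for unfrozen $i$. Scale the $d_i$ so that $|v_i|$ divides $d_i$.

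Let $\bar Y\supset T$ be a smooth projective toric variety as in [M, Assumptions 2.2]. Thus each $v_i$ spans a ray, no cone contains two such rays, and $m_i$ does not change sign on any cone containing $v_i$. Blow up in turn the ideals $(\xi_i,(\alpha_i+\chi^{l_im_i})^{|v_i|})$, where $\xi_i$ defines the strict transform of the divisor of $v_i$.

The constants $\alpha_i\in\Bbbk^*$ are *general*. We take this to mean multiplicatively independent, as distinct primes are.

Allow further blow-ups of boundary strata, called toric blow-ups. The result is an orbifold $\nu:Y\to\bar Y$ with boundary $D$. The blow-downs allowed in [M, Def. 2.5] are treated in §7.4.

The non-toric exceptional divisors $E_j$ are indexed by the set $J$ of *labels* $j=(i,c)$ with $c^{l_i}=-\alpha_i$. Put $c_j=c$ and $(v_j,m_j,d_j)=(v_i,m_i,d_i)$, and let $E=\bigcup E_j$. The following facts can be read off from the construction.

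- **(Y1)** $D=\sum D_\rho$ is anticanonical with normal crossings. Its strata correspond to the cones of a smooth fan $\Sigma$ with ray generators $v_\rho$. We have $Y\setminus T=D\cup E$ and
$$\operatorname{div}\chi^m=\sum\langle m,v_\rho\rangle D_\rho+\sum\langle m,v_j\rangle E_j.$$
The divisors $D_\rho$ and $|v_j|E_j$ are Cartier on the coarse space.
- **(Y2)** $\chi^{m_j}$ is regular near $E_j$ and equals $c_j$ on $E_j$.
- **(Y3)** Consider a point of an open toric divisor lying on just one centre $\nu(E_j)$. Its fibre is an irreducible curve on which $D$ is positive. With $h=\chi^{m_j}-c_j$, the chart $\xi=\xi'h^{|v_j|}$ has no orbifold points, and there $D=\{\xi'=0\}$ and $E_j=\{h=0\}$.
- **(Y4)** There is an ample divisor $H$ supported on $D\cup E$ whose coefficients are all positive, and are equal on the $E_j$ of one colour. To get it, pull back a positive ample toric divisor and subtract small exceptional divisors.

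Let $\Lambda$ have basis $e_\rho,e_j$, and let $\pi:\Lambda\to N$ send these to $v_\rho,v_j$. A divisor $G$ supported on $D\cup E$ is a linear function $G(\cdot)$ on $\Lambda$. By (Y1), intersection numbers identify $N_1(Y)$ with $\ker\pi$. Let $\varphi:N\to\Lambda$ be linear on the cones of $\Sigma$, with $\varphi(v_\rho)=e_\rho$.

### 2.2. Theta functions

Work over a power series ring whose variables have degrees in $N$, or over a monomial quotient of one. A *wall* is a rational cone $\mathfrak d\subset N_{\mathbb R}$ of codimension one with a series $f=1+\cdots$. The nonconstant terms of $f$ have degrees that are positive multiples of a vector $n$ tangent to $\mathfrak d$. The wall is *outgoing* if $n\notin\mathfrak d$.

Crossing the wall multiplies a monomial of degree $n'$ by $f^{\langle u,n'\rangle}$, where $u$ is the primitive normal that is positive on the side one leaves. A diagram of walls is *consistent* if loops act trivially.

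A *broken line* for $p$ comes from infinity carrying $z^{\varphi(p)}$, of degree $p$. Its velocity is minus the degree of its monomial. At each wall it replaces its monomial by a term of the image. Let $Q$ be *irrational*, that is, on no rational hyperplane. Then $\vartheta_{p,Q}$ is the sum of the final monomials of the broken lines ending at $Q$, and $\vartheta_{0,Q}=1$.

We use the two facts on which the definition of the theta algebra rests.

- **(S1)** [KS; GS1; GHKK, Thms. 1.12, 1.21] Initial walls supported on hyperplanes $m_j^\perp$, with directions satisfying (1), can be completed to a consistent diagram by adding outgoing walls. The result is unique up to equivalence, so it commutes with degree-preserving substitutions. If the $m_j$ are independent, a wall involving the $j$-th variable $\gamma_j$ times is perpendicular to $\sum\gamma_jd_jm_j$.
- **(S2)** [CPS; GHKK, Thm. 3.5] The $\vartheta_{p,Q}$ for different $Q$ are related by wall-crossing.

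The theta functions of $Y$ come from the initial walls $(m_j^\perp,1+z^{e_j})$, where $z^\lambda$ has degree $\pi(\lambda)$. Identifying the $e_j$ of one colour gives the functions $(1+z^{e_i})^{l_i}$ of [M]. The *constant term* of a series is its part of degree $0$.

### 2.3. The invariants

Given $p_1,\dots,p_s\in N$ with $s\ge1$, choose a toric blow-up $\eta:Y'\to Y$ with each $p_k$ on a ray. Let $\mathcal M$ be the space of genus zero stable log maps to $Y'$ of class $\beta$ [GS2, AC]. They have contact $p_k$ at $x_k$ and contact $0$ at two more points $x_0,x_\infty$. As in [M], nodes may be twisted. Put
$$N_\beta=\int_{[\mathcal M]^{\rm vir}}\operatorname{ev}_\infty^*[\mathrm{pt}]\,\psi_\infty^{s-1},\qquad \langle\vartheta_{p_1},\dots,\vartheta_{p_s}\rangle=\sum_\beta N_\beta z^{\eta_*\beta}.$$

Besides properness, we use two basic facts.

- **(G1)** Let $f$ be a map from a smooth curve that avoids the orbifold points. Its deformations fixing the marked curve and $f(x_\infty)$, and their obstructions, are $H^0$ and $H^1$ of $f^*T_{Y'}(-\log D)(-x_\infty)$.
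- **(G2)** Let $f:C\to Y'$ be the coarse map of a stable log map over a field $L$. There is a pointed smoothing $\mathcal C$ of $C$ over $L[[\epsilon]]$ with effective Cartier divisors $G_\rho$, such that $f^*\mathcal O(D_\rho)\cong\mathcal O(G_\rho)|_C$ compatibly with the canonical sections. The horizontal part of $G_\rho$ is $\sum_k D_\rho(\varphi(p_k))\,x_k$.

To see (G2), pull back to the standard log point. Log curves are unobstructed [Ka], so $C$ is the central fibre of a smoothing with its divisorial log structure. A section of the ghost sheaf is then an effective Cartier divisor supported on the central fibre and the markings.

### 2.4. Results

Let $QH$ be the module of formal sums $\sum_{\beta\in\mathrm{NE}(Y)}z^\beta g_\beta$, where each $g_\beta$ is a finite combination of symbols $\vartheta_p$. It is a module over the ring $\Bbbk[[\mathrm{NE}(Y)]]$ of formal sums. Multilinear maps on $QH$ are understood to be continuous.

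**Theorem 1.**

(a) $\langle\vartheta_{p_1},\dots,\vartheta_{p_s}\rangle$ is the constant term of $\vartheta_{p_1,Q}\cdots\vartheta_{p_s,Q}$.

(b) $N_\beta$ is the number of maps of class $\beta$ from a fixed smooth marked rational curve that have the prescribed contacts and send $x_\infty$ to a general point. All these maps are torically transverse.

(c) There is a unique associative product $*$ on $QH$ with $\langle g_1,\dots,g_s\rangle=\langle g_1*\cdots*g_s\rangle$ for all $s$. The cases $s=2,3$ determine it. It is the multiplication of theta functions, so it is commutative with unit $\vartheta_0$.

(d) If the boundary of a toric blow-up supports an effective ample divisor, then each $\vartheta_p*\vartheta_{p'}$ is a finite sum.

Parts (a), (c) and (d) extend to all $\alpha_i$ with distinct centres, because the invariants are deformation invariant, effective classes specialize, and ampleness is open.

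For a toric blow-up, $\eta_*$ is induced by the map $\Lambda'\to\Lambda$ that fixes the $e_j$ and carries $\varphi'$ to $\varphi$. This map preserves theta functions. So in proving (a) and (b) we may assume $Y'=Y$.

Now fix distinct $x_0,\dots,x_s\in\Bbbk$, vectors $p_0,\dots,p_s\in N$, and a point $y$ of $T$ over an extension field. A *solution* is a finite set of *roots* $t_a$ with labels $j(a)\in J$. The roots are distinct from each other and from the $x_k$, and they satisfy
$$f^{m_{j(a)}}(t_a)=c_{j(a)},\qquad\text{where}\quad f(t)=y\prod_k(t-x_k)^{p_k}\prod_a(t-t_a)^{v_{j(a)}}. \tag{2}$$
The exponents are required to sum to zero, so $f(\infty)=y$.

**Theorem 2.** Let $K=\Bbbk((\epsilon^{\mathbb R}))$ be the field of Hahn series, and let $y=\epsilon^Q$ with $Q$ irrational. Every root of a solution is *near* some $x_k$, meaning that $\operatorname{val}(t_a-x_k)>0$. Let $\gamma_0,\dots,\gamma_s\in\mathbb N^J$ satisfy $\sum(p_k+\pi\gamma_k)=0$. The number of solutions with $\gamma_{k,j}$ roots of label $j$ near $x_k$ is
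$$\prod_k\ \bigl[z^{\varphi(p_k)+\gamma_k}\bigr]\,\vartheta_{p_k,Q}.$$

## 3. Rigidity

Let $L\supset\Bbbk$ be algebraically closed. An $L$-point of a $\Bbbk$-variety is *generic* if it lies on no proper closed subvariety defined over $\Bbbk$. Write $T/n$ for the quotient of $T$ by the image of the cocharacter $n$. In this section $T$ may be any torus.

**Lemma 3.** Let $X\subset\Bbbk$ and $Z\subset L$ be disjoint finite sets. Let
$$f=y\prod_{\tau\in X\cup Z}(t-\tau)^{n_\tau},$$
where $\sum n_\tau=0$ and $y\in T(L)$ is generic. Let $y_\tau$ be the leading coefficient of $f$ at $\tau$. Suppose that for each $\tau\in Z$ there is a nonzero $\mu_\tau\in n_\tau^\perp$ with $f^{\mu_\tau}(\tau)\in\Bbbk$. Then:

(a) for $\tau\in X$, the point $y_\tau$ is generic in $T/n_\tau$;

(b) for $\tau\in Z$, we have $(f^{\mu_\tau})'(\tau)\ne0$, and $y_\tau$ is generic in a hypersurface of $T/n_\tau$;

(c) the Jacobian of $(f^{\mu_\tau}(\tau))_{\tau\in Z}$ with respect to the points of $Z$ is invertible;

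(d) if $|X|\le1$, then $Z=\emptyset$.

*Proof.* Choose derivations $\delta_1,\dots,\delta_r$ of $L/\Bbbk$ such that the $\delta_l\log y$ form a basis of $N_L$. Extend them by $\delta_lt=0$, and put
$$\sigma_l=\delta_l\log f=\delta_l\log y-\sum_{\tau\in Z}\frac{\delta_l\tau}{t-\tau}\,n_\tau,\qquad \Delta=\det(\sigma_1,\dots,\sigma_r).$$

Fix $\tau\in Z$, and write $u=t-\tau$ and $\mu=\mu_\tau$. After a linear change of the $\delta_l$, we have $\delta_l\tau=0$ for $l\ge2$. The matrix $R=(u\sigma_1,\sigma_2,\dots,\sigma_r)$ is regular at $\tau$ and has determinant $u\Delta$.

If $u^e$ divides $f^\mu-f^\mu(\tau)$, then it divides the row $\mu R$, because the $\delta_l$ kill $f^\mu(\tau)$. Taking $e=1$ shows that $\Delta$ is regular at $\tau$. So $\Delta$ has no poles, and it equals the nonzero constant $\Delta(\infty)$.

(a) The vectors $\sigma_l(\tau)$ form a basis, and they equal $\delta_l\log y_\tau$ modulo $n_\tau$.

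(b) Since $\det R$ has a simple zero, $e=2$ is impossible and $R(\tau)$ has rank $r-1$. Its first column is a multiple of $n_\tau$. The others equal $\delta_l\log y_\tau$ modulo $n_\tau$. So the closure of $y_\tau$ in $T/n_\tau$ has codimension at most one. The codimension is exactly one because $y_\tau^\mu\in\Bbbk$.

(c) Let $(\dot\tau)$ be in the kernel, and put $\sigma=-\sum\dot\tau\, n_\tau/(t-\tau)$. The pair $(\sigma,\dot\tau)$, like each pair $(\sigma_l,\delta_l\tau)$, satisfies
$$\langle\mu_\tau,\sigma\rangle(\tau)+\dot\tau\,(\log f^{\mu_\tau})'(\tau)=0.$$
The case $e=1$ above used only these equations. So replacing any column of $\Delta$ by $\sigma$ gives a constant, which vanishes at $\infty$. Hence $\sigma=0$, and then $\dot\tau=0$ by (b).

(d) Translate so that $X\subset\{0\}$ and $0\notin Z$. Scaling all the points preserves each $f^{\mu_\tau}(\tau)$. So $\dot\tau=\tau$ is in the kernel, and (c) gives $Z=\emptyset$. ∎

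## 4. Collisions

Let $L'$ be the field of Puiseux series over $L$. Write $g\equiv g'$ if $|g/g'-1|<1$.

A *configuration* consists of a generic $y\in T(L)$ and finitely many points $t_b\in L'$ with exponents $n_b\in N$ of sum zero. Each point is either *marked* or a *root*. A root $a$ has a label $j$ and a weight $w_a\in|v_j|^{-1}\mathbb Z$, possibly negative. We put $n_a=w_av_j$ and $(m_a,d_a,c_a)=(m_j,d_j,c_j)$. For each root we require
$$y^{m_a}\prod_b(t_a-t_b)^{\langle m_a,n_b\rangle}\equiv c_a. \tag{3}$$
Factors with exponent zero are omitted, and in the others $t_a\ne t_b$. Condition (3) survives small perturbations, so we may assume that all the points are distinct.

For a set $S$ of points, let $n_S$ be the sum of their exponents. Let $\gamma_S\in\mathbb Q^I$ record the total weight of each colour. Taking the sum and product over the roots in $S$, put
$$\mu_S=\sum w_ad_am_a,\qquad c_S=\prod c_a^{w_ad_a}.$$
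The vector $\mu_S$ is a linear function of $\gamma_S$, and so is $n_S$ if $S$ has no marked point. Modulo roots of unity, $c_S$ is an *injective* linear function of $\gamma_S$, because the $\alpha_i$ are independent. For unmarked $S$ and $S'$, equation (1) gives $\langle\mu_S,n_{S'}\rangle=-\langle\mu_{S'},n_S\rangle$.

Suppose $S$ consists of roots that are closer to each other than to any other point. Raise (3) to the power $w_ad_a$ and multiply over $S$. By (1), the internal factors cancel up to sign. So for any $a\in S$,
$$\Bigl(y\prod_{b\notin S}(t_a-t_b)^{n_b}\Bigr)^{\mu_S}\equiv\pm c_S. \tag{4}$$
In particular, $\gamma_S\ne0$ implies $\mu_S\neq0$.

Now suppose that all $|t_b|\le1$ and that the marked points reduce to a set $X\subset\Bbbk$. Let $S_\tau$ be the set of points reducing to $\tau$, and let $Z=\{\tau\notin X:\gamma_{S_\tau}\ne0\}$. By (4), Lemma 3 applies to the reduction $y\prod(t-\tau)^{n_{S_\tau}}$.

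**Proposition 4.** If $S_\tau$ contains exactly one marked point, then $\gamma_{S_\tau}=0$. If it contains none, then $\gamma_{S_\tau}$ is supported on at most one colour.

*Proof.* We induct on $|S|$, for sets $S$ of diameter less than $1$ whose roots satisfy
$$y_S^{m_a}\prod_{b\in S}(t_a-t_b)^{\langle m_a,n_b\rangle}\equiv c_a \tag{5}$$
for some $y_S\in T(L)$. We assume that one of the following holds:

- $S$ has one marked point, and $y_S$ is generic in $T/n_S$;
- $S$ has none, $\gamma_S\ne0$, and $y_S$ is generic in a hypersurface of $T/n_S$.

By Lemma 3(a) and (b), this covers the sets $S_\tau$ in question, with $y_S=y_\tau$. The case $|S|=1$ is trivial.

Write $t_b=t_*+\zeta t_b'$, where $|\zeta|<1$ is the diameter of $S$, and $t_*\in S$ is the marked point if there is one. Divide $S$ into classes $R$ according to the reductions $\tau_R$ of the $t_b'$. There are at least two classes. Put $g=y_S\prod_R(t-\tau_R)^{n_R}$. For unmarked $R$, the argument for (4) gives
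$$\zeta^{\langle\mu_R,n_S\rangle}g^{\mu_R}(\tau_R)\equiv\pm c_R.$$
Since $|\zeta|<1$, it follows that
$$\langle\mu_R,n_S\rangle=0,\qquad g^{\mu_R}(\tau_R)=\pm c_R. \tag{6}$$
So $\mu_R$ is a character of $T/n_S$. We regard $g$ as a map to $T/n_S$, with $g(\infty)=y_S$.

*Marked case.* Apply Lemma 3(d) to $g$ with $X=\{0\}$. It gives $\gamma_R=0$ for every unmarked $R$. The marked class therefore has the same $\gamma$ and $n$ as $S$, and it satisfies (5) with the same $y_S$. Induction finishes this case.

*Unmarked case.* By (6) and skew-symmetry, $\langle\mu_S,n_R\rangle=0$ for every $R$. So $g^{\mu_S}$ is the constant $y_S^{\mu_S}=\pm c_S$, and $\mu_S\ne0$. Thus $g$ maps into a translate of the subtorus $T'=(\ker\chi^{\mu_S})^\circ$ of $T/n_S$. This translate is defined over $\Bbbk$, and $g(\infty)$ is generic in it.

If $\gamma_R\in\mathbb Q\gamma_S$, then $n_R$ vanishes in $T'$. Otherwise $\mu_R$ is nontrivial on $T'$. Indeed, $\mu_R=q\mu_S$ would give $c_R=c_S^q$ modulo roots of unity, and hence $\gamma_R=q\gamma_S$. Lemma 3(d), applied to $T'$ with $X=\emptyset$, now shows that every $\gamma_R$ lies in $\mathbb Q\gamma_S$.

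The $\gamma_R$ sum to $\gamma_S$, so $\gamma_S=q\gamma_R$ for some $R$ and some $q>0$. Choose $\zeta^q$ with $(\zeta^q)^{n_R}=\zeta^{n_S}$. The points $\zeta^qt_b'$, $b\in R$, have diameter less than $1$. They satisfy (5) with a point $y_R$ that equals $y_S$ in $T/n_R=T/n_S$. By induction, $\gamma_R$ has one colour, and so does $\gamma_S$. ∎

## 5. The invariants count solutions

Let $y\in T(L)$ be generic and put $p_0=0$. Let $f:C\to Y$ be a point of $\mathcal M(L)$ with $f(x_\infty)=y$. Let $C_*$ be the component containing $x_\infty$, with a coordinate $t$ such that $t(x_\infty)=\infty$. Every point of $C$ lies over a point of $C_*$.

**Proposition 5.** The markings $x_0,\dots,x_s$ do not all lie over one point of $C_*$. If they lie over distinct points of $\Bbbk$, then $C=C_*$ and $f$ is a solution of (2).

*Proof.* **Step 1: lift $f$ to a configuration.** Take $\mathcal C$ and $G_\rho$ from (G2). Choose a meromorphic section of $f^*\mathcal O(|v_j|E_j)$ that is canonical on the components not mapped into $E_j$, and nonzero on the others. Its Cartier divisor is supported in $f^{-1}(E_j)$. Lifting local equations extends it to a horizontal Cartier divisor $Z_j$ on $\mathcal C$, not necessarily effective. Put $G_j=Z_j/|v_j|$.

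By (Y1), $\chi^m$ trivializes the restriction to $C$ of the line bundle of
$$\sum\langle m,v_\rho\rangle G_\rho+\sum\langle m,v_j\rangle G_j.$$
Since $H^1(C,\mathcal O)=0$, the trivialization lifts to $\mathcal C$. Doing this for a basis of $M$ gives $F:\mathcal C\dashrightarrow T$ such that $F^m$ has this divisor. Moreover, $F^m$ is a unit that restricts to $f^*\chi^m$ wherever $f$ avoids $\operatorname{div}\chi^m$.

Extend $t$ to $\mathcal C$. On the generic fibre, $F$ is a product of linear factors, and $F(\infty)\equiv y$. Its marked points have exponents $p_k$, and its roots of label $j$ are the points of $G_j$. These roots specialize into $f^{-1}(E_j)$, so (Y2) gives (3). We obtain a configuration whose reduction is $f_*=f|_{C_*}$.

**Step 2: degrees.** Let $C_\tau$ be the tree of components attached at $\tau\in C_*$, possibly empty. Let $\lambda_\tau$ be the sum of the $\varphi(p_k)$ and $w_ae_{j(a)}$ over $S_\tau$. A divisor $G$ supported on $D\cup E$ lifts to a combination of the $G_\rho$ and $G_j$. The part of this lift over $\tau$ has the same degree on both fibres, so
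$$G\cdot C_\tau+\operatorname{ord}_\tau(G|_{C_*})=G(\lambda_\tau). \tag{7}$$

Suppose $S_\tau$ has at most one marked point and $\gamma_{S_\tau}=0$. Then $f_*(\tau)\notin E$. In the unmarked case this holds because $f_*(\tau)\in T$. In the marked case it follows from (Y2) and Lemma 3(a). By (Y1), the contact of $f_*$ with $D$ at $\tau$ is therefore $\varphi(n_{S_\tau})$. Now (7) gives $H\cdot C_\tau=0$, so $C_\tau$ is empty by stability.

Suppose all the markings lie over one point, which we take to be $0$. Lemma 3(d) gives $Z=\emptyset$. Then $f_*$ is constant and $C_*$ has only two special points. This contradicts stability and proves the first claim.

**Step 3: the remaining points.** Now let the markings lie over distinct points of $\Bbbk$. By Proposition 4, it remains to treat unmarked $S_\tau$ whose $\gamma$ has a single entry $w\ne0$, in colour $i$.

Let $\bar G$ be an ample toric divisor with positive coefficients, and let $\phi$ be its positive piecewise linear function. By (7),
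$$\nu^*\bar G\cdot C_\tau=w\phi(v_i)-\phi(wv_i).$$
The left side is nonnegative, so $w>0$ and $\nu$ contracts $f(C_\tau)$. The image point lies on the open toric divisor of $v_i$. By Lemma 3(b), it lies on at most one centre.

By (Y3), $D\cdot C_\tau>0$ unless $f$ contracts $C_\tau$. But (7) gives $D\cdot C_\tau+\operatorname{ord}_\tau(D|_{C_*})=0$. So $C_\tau$ is empty and $f(\tau)\notin D$.

Thus $C=C_*$. At each such $\tau$, equation (7) shows that $f$ meets one $E_j$ to order $w$, a positive integer. By (Y2) and Lemma 3(b), $w=1$. ∎

Conversely, let $f$ be a solution of (2), with any $p_k$. By Lemma 3(a), $f(x_k)\notin E$, so $f$ has contact $\varphi(p_k)$ with $D$ at $x_k$. By Lemma 3(b) and (Y3), $f$ meets $E_{j(a)}$ transversally at $t_a$. There it avoids $D$, the other $E_j$ and the orbifold points. Its class is
$$\beta=\sum\varphi(p_k)+\sum e_{j(a)}.$$

The derivatives $\delta_lf$ are sections of $f^*T_Y(-\log D)$ that span its fibre at $\infty$. This bundle has degree zero, so it is trivial. Both groups in (G1) therefore vanish.

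*Proof of Theorem 1(b).* On $\operatorname{ev}_\infty^{-1}(y)$, stabilizing the domain never contracts $C_*$, by Proposition 5. So $\psi_\infty$ is pulled back from $\overline M_{0,s+2}$, where $\psi_\infty^{s-1}$ is the class of a point. Choose the point $(x_0,\dots,x_s,\infty)$. The fibre over it consists of the solutions of class $\beta$. Each is reduced, unobstructed and without automorphisms, so $N_\beta$ is their number. Each meets $D$ only at the $x_k$, and there only one component of $D$. The same count holds for general closed $y$ by spreading out. ∎

Theorem 1(a) now follows from Theorem 2 by summing over the $\gamma_k$, since $\epsilon^Q$ is generic.

## 6. Counting solutions

Take $L=K$ and $y=\epsilon^Q$. Let $A$ be a finite set of *letters*, each with a label and a positive integer weight, such that $\sum p_k+n_A=0$. We use the notation of §4.

Let $U\subset\mathbb A^A_K$ be the open set where no $t_a$ equals an $x_k$ and roots of different colours are distinct. Roots of the same colour may coincide. The left sides of (3), with marked points $x_k$, define a morphism $\Phi:U\to\mathbb G_m^A$. Put $c=(c_a)$.

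### 6.1. Moving the constants

**Lemma 6.** $\Phi$ is finite étale over a Zariski neighbourhood $\Omega$ of $c$.

*Proof.* Let $\Phi(t)=c$, with corresponding map $f$, and let $\dot t\in\ker d\Phi$. If $t_a=t_b$, subtracting their equations gives $(\dot t_a-\dot t_b)(\log f^{m_a})'(t_a)=0$. So $\dot t_a=\dot t_b$ by Lemma 3(b), and then $\dot t=0$ by Lemma 3(c). Thus $\Phi$ is étale along $\Phi^{-1}(c)$.

Take the closure of the graph of $\Phi$ in $(\mathbb P^1)^A\times\mathbb G_m^A$. Any of its points over $c$ is the limit of a configuration. Suppose some root tends to infinity. Divide all the points by a largest one, which preserves (3). Then $X=\{0\}$, and $Z\neq\emptyset$ because the weights are positive. This contradicts Lemma 3(d).

So the roots are bounded, and Proposition 4 puts the limit in $U$. The boundary points and ramification points of the closure form a closed set whose image misses $c$. Let $\Omega$ be the complement of this image. ∎

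**Lemma 7.** There is $\delta>0$ with the following property. If $t\in U(K)$ and $|\operatorname{val}\Phi_b(t)|<\delta$ for all $b$, then each root satisfies $\operatorname{val}(t_a-x_k)>\delta$ for some $k$.

*Proof.* Choose $a$ minimizing $\ell_0=\max_k\operatorname{val}(t_a-x_k)$, and suppose $\ell_0\le\delta$. For $\ell\ge\ell_0$, the set $B_\ell=\{b:\operatorname{val}(t_a-t_b)>\ell\}$ consists of roots. For large $\ell$ it has one colour, so $\mu_{B_\ell}\ne0$. Let $S$ be the largest $B_\ell$ with $\mu_S\ne0$. The cancellation in (4) gives
$$\langle\mu_S,Q\rangle+\sum_{b\notin S}\langle\mu_S,n_b\rangle\operatorname{val}(t_a-t_b)=O(\delta).$$

By skew-symmetry, $\mu_S$ kills $n_{B_\ell}$ whenever $B_\ell\supset S$. So the points of $B_{\ell_0}$ contribute nothing to the sum. If $\ell_0\ge0$, the remaining valuations lie in $[0,\delta]$. If $\ell_0<0$, they all equal $\ell_0$, and their terms cancel because the exponents sum to zero.

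Thus $\langle\mu_S,Q\rangle=O(\delta)$, with a constant depending only on $A$ and the $p_k$. Since $Q$ is irrational, this fails for small $\delta$. ∎

This proves the first claim of Theorem 2. Fix a partition $A=A_0\sqcup\dots\sqcup A_s$. Call $t$ *placed* if $t_a$ is near $x_k$ for all $a\in A_k$.

**Lemma 8.** The number of placed points of $\Phi^{-1}(c')$ is the same for all $c'\in\Omega(K)$ with $|\operatorname{val}c'_a|<\delta$ for every $a$.

*Proof.* Let $g=\prod_k\prod_{a\notin A_k}(t_a-x_k)$. By Lemma 7, $\operatorname{val}g$ is $0$ at placed points and exceeds $\delta$ at the others. Let $P(u,c')$ be $\prod_{\Phi(t)=c'}(u-g(t))$, multiplied by its least common denominator. The part of $\{P=0\}$ over $\Omega$ is dense in $\{P=0\}$. It has no point with valuation in the box $(0,\delta)\times(-\delta,\delta)^A$.

Kapranov's theorem [MS, Thm. 3.1.3, Prop. 3.1.5] says the following. If two monomials of $P$ tie for least valuation at a real vector, then the zeros with that valuation are dense in a component of $\{P=0\}$.

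Hence a single monomial of $P$ dominates throughout the box. By the Newton polygon, its degree in $u$ is the number of points that are not placed. ∎

### 6.2. Solutions and trees

Choose a small $\theta\in\mathbb R^A$ whose coordinates, together with those of $Q$, are independent over $\mathbb Q$.

For $B\subset A$ and $p\in N$, consider rooted binary trees with leaves $B\sqcup\{*\}$, where $n_*=p$. For an internal vertex $V$, let $n_V$ be the total exponent of the leaves descending from it. Let $S_V$ be the set of leaves of one branch at $V$ that does not contain $*$. Let $V(a)$ be the parent of the leaf $a$.

Call the tree *realizable* if there are numbers $\ell_V>0$ such that
$$\langle m_a,h_{V(a)}\rangle=\theta_a\quad(a\in B),\qquad\text{where}\quad h_V=Q+\sum_{V'\le V}\ell_{V'}n_{V'}. \tag{8}$$
The sum runs over $V$ and its ancestors. Its *multiplicity* is the absolute determinant of this square linear system.

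Sum the equations over $S_V$ with coefficients $w_ad_a$. By (1), the left side becomes $\langle\mu_{S_V},h_V\rangle$, so the new system is triangular. The indicator vectors of the $S_V$ form a basis of $\mathbb Z^B$. So the multiplicity is
$$\prod_V|\langle\mu_{S_V},n_V\rangle|\Big/\prod_{a\in B}w_ad_a. \tag{9}$$
Let $\mathcal T(p,B)$ be the sum of the multiplicities of the realizable trees, with $\mathcal T(p,\emptyset)=1$.

**Lemma 9.** The number of placed points of $\Phi^{-1}(c)$ is $\prod_k\mathcal T(p_k,A_k)$.

*Proof.* By Lemma 8, we may replace $c$ by a point $c'\in\Omega$ of valuation $\theta$. For a placed point, the nested clusters of $\{x_k\}\cup A_k$ form a rooted tree. Its edge lengths $\ell_V$ are the increments of valuation, and taking valuations in $\Phi(t)=c'$ gives (8).

The $|A|$ numbers $\theta_a-\langle m_a,Q\rangle$ are independent over $\mathbb Q$. So there are $|A|$ internal vertices, the roots are distinct, the trees are binary, and the matrix $\mathbf M$ of (8) is invertible.

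Fix such a forest. For each $V$, let $\Delta_V$ be the difference of two points, one in each branch. Let $u_V$ be $\Delta_V$ divided by the $\Delta$ of its parent, or by $1$ if it has no parent. The points $t$ with this forest correspond to tuples of nonzero $u_V$ of positive valuation.

Each difference of two points is a monomial in $u$ times a unit of $\Bbbk[[u]]$. Hence
$$\Phi_a=\kappa_a\,y^{m_a}\,u^{\mathbf M_a}g_a(u),\qquad \kappa_a\in\Bbbk^*,\quad g_a\in\Bbbk[[u]],\quad g_a(0)=1.$$
The substitution $u'=u\,g(u)^{\mathbf M^{-1}}$ is invertible on the open unit polydisc and preserves valuations. It makes the equations monomial. So there are $|\det\mathbf M|$ solutions if the forest is realizable, and none otherwise. ∎

### 6.3. Trees and broken lines

Take variables $q_a$, $a\in B$, of degree $n_a$, with $q_a^2=0$. Put $q_S=\prod_{a\in S}q_a$. Let $\mathfrak D_B$ be the consistent diagram with initial walls $(m_a^\perp,1+q_a)$. Let $\Theta(p,B)$ be the coefficient of $q_Bz^{\varphi(p)}$ in its theta function at $Q$.

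**Lemma 10.** After scaling $\theta$ by a small positive rational number, $\mathcal T(p,B)=\Theta(p,B)$.

*Proof.* Enlarge $N$ to $N\oplus\mathbb Z^B$, and replace $m_a$ by $m_a-e_a^*$. These normals are independent. Let $\mathfrak D'$ be the resulting consistent diagram. By (S1), its walls carrying $q_S$ lie in the hyperplane $P_S=\mu_S^\perp$, with $\mu_S$ formed from the new normals.

Let $\partial_S$ multiply a monomial of degree $n$ by $\langle\mu_S,n\rangle q_S$. Crossing $P_S$ at a general point $x$ acts by $1\pm W_S(x)\partial_S$, with the plus sign when $\mu_S$ decreases. For one letter, $W_{\{a\}}=1/(w_ad_a)$. We claim that for $|S|\ge2$,
$$W_S(x)=\sum|\langle\mu_{S'},n_S\rangle|\,W_{S'}(x')\,W_{S''}(x'). \tag{10}$$
The sum is over the unordered splittings $S=S'\sqcup S''$ for which the ray $x+\mathbb R_{>0}n_S$ crosses $P_{S'}$, and $x'$ is the crossing point.

Indeed, $W_S$ vanishes far along this ray, since its walls are outgoing. To find its jumps, take the $q_S$-term of a small loop around a codimension two cone met by the ray. There is no jump unless this cone lies in $P_{S'}$ for some $S'\subsetneq S$. In that case it lies in exactly $P_{S'}$, $P_{S''}$ and $P_S$, by independence of the normals. The functions $W_{S'}$ and $W_{S''}$ do not jump there. The relation $[\partial_{S'},\partial_{S''}]=\langle\mu_{S'},n_S\rangle\partial_S$ then gives the jump in (10), as in [GPS, Lemma 1.9].

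Trace a broken line backwards from $(Q,\theta)$. It moves in the direction of its degree $n$, and a bend at $P_S$ contributes $|\langle\mu_S,n\rangle|W_S$. Expanding each $W_S$ by (10) produces exactly the realizable trees, with the weights (9). So these broken lines give $\mathcal T(p,B)$.

All rays used here are general. A ray of rational direction whose rational span is $P$ meets no rational subspace of codimension two in $P$. The first ray spans the whole space because $(Q,\theta)$ is irrational. As each turn is transverse, each later ray spans the whole space or its own $P_S$.

Finally, slice $\mathfrak D'$ by $N_{\mathbb R}\times\{\theta\}$ and scale $\theta$ towards $0$. The walls shrink to their recession cones. Keep those of codimension one. Away from finitely many rational subspaces of codimension two, the slice consists of small parallel translates of these cones. So they form a consistent diagram. Its added walls are outgoing, so it is $\mathfrak D_B$ by (S1).

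Broken lines traced back from $Q$ avoid these subspaces. Crossing parallel walls one after another has the same effect as crossing them at once. Hence the two sums over broken lines agree for small $\theta$. ∎

### 6.4. Signs

For $\gamma\in\mathbb N^J$, let $\mathfrak S_\gamma=\prod_j\mathfrak S_{\gamma_j}$ be the product of symmetric groups. For $g\in\mathfrak S_\gamma$, let $B(g)$ be its set of cycles. We regard each cycle as a letter whose weight is its length. We claim that
$$\bigl[z^{\varphi(p)+\gamma}\bigr]\vartheta_{p,Q}=\frac1{|\mathfrak S_\gamma|}\sum_{g\in\mathfrak S_\gamma}\operatorname{sgn}(g)\,\Theta(p,B(g)). \tag{11}$$

To see this, start from the walls $(m_j^\perp,\exp u_{j,w})$, where the variable $u_{j,w}$ has degree $wv_j$. Suppose $B$ has $r_{j,w}$ letters of label $j$ and weight $w$. Substituting the sum of their $q_a$ for $u_{j,w}$ gives $\mathfrak D_B$. So the coefficient of $\prod u_{j,w}^{r_{j,w}}$ in the theta function is $\Theta(p,B)/\prod r_{j,w}!$.

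Substituting $u_{j,w}=(-1)^{w-1}z^{we_j}/w$ instead gives the diagram of $Y$. The proportion of permutations with cycle type $B$ is $1/\prod w^{r_{j,w}}r_{j,w}!$. This proves (11).

*Proof of Theorem 2.* Let $A_k$ consist of $\gamma_{k,j}$ letters of label $j$ and weight $1$, for each $j$. The group $\mathfrak S=\prod_k\mathfrak S_{\gamma_k}$ acts on the set $\mathcal P$ of placed points of $\Phi^{-1}(c)$.

Equal roots have the same colour and the same value $c_a$, so they have the same label. Thus the required solutions are the free orbits, and every nontrivial stabilizer contains a transposition. The number of free orbits is therefore
$$\frac1{|\mathfrak S|}\sum_{g\in\mathfrak S}\operatorname{sgn}(g)\,|\mathcal P^g|.$$

The fixed set $\mathcal P^g$ is the set of placed points for the system whose letters are the cycles of $g=(g_k)$. By Lemmas 9 and 10, $|\mathcal P^g|=\prod_k\Theta(p_k,B(g_k))$. Now apply (11). ∎

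## 7. The algebra

### 7.1. Effectivity

Let $\sigma$ be the maximal cone containing $Q$, and let $\varphi_\sigma$ be the linear extension of $\varphi|_\sigma$.

**Lemma 11.** If $z^\lambda$ occurs in $\vartheta_{p,Q}$, then $\lambda-\varphi_\sigma(\pi\lambda)\in\mathrm{NE}(Y)$.

*Proof.* Write $\lambda=\varphi(p)+\gamma$. Theorem 2, with $(p_0,\gamma_0)=(-\pi\lambda,0)$ and $(p_1,\gamma_1)=(p,\gamma)$, gives a map $f:\mathbb P^1_K\to Y$ with all its roots near $x_1$. Take the stable limit of its graph.

On the component dominating $\mathbb P^1$, the function $f^m$ has valuation $\langle m,Q\rangle$. By (Y2) and (Y1), this component maps to the point stratum of $\sigma$, which is not in $E$.

Let $C'$ be the part of the limit over $x_1$. Let $G$ be any $E_j$, or any $D_\rho$ with $\rho\not\subset\sigma$. Then $G$ misses that point stratum. So $G\cdot C'$ is the degree of $f^*G$ near $x_1$, which is $G(\lambda)$. These intersection numbers determine an element of $\ker\pi$. Hence $[C']=\lambda-\varphi_\sigma(\pi\lambda)$. ∎

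### 7.2. Proof of Theorem 1(c)

The series $\vartheta_{n,Q}$ is $z^{\varphi(n)}$ times a power series in the $z^{e_j}$ with constant coefficient $1$. So there is a unique expansion
$$\vartheta_p\vartheta_{p'}=\sum\Gamma(\beta,n)\,z^\beta\vartheta_n,\qquad \beta\in\ker\pi,\quad \beta+\varphi(n)\in\varphi(p)+\varphi(p')+\mathbb N^J. \tag{12}$$
By (S2), it does not depend on $Q$.

Work to a fixed order, and take $Q$ near $n\ne0$. The ray $Q+\mathbb R_{\ge0}n$ crosses no wall, so a broken line with final degree $n$ is straight. For $n=0$ this holds at every $Q$, because the degree after a bend is transverse to the wall. Therefore $\Gamma(\beta,n)$ is the coefficient of $z^{\beta+\varphi(n)}$ in $\vartheta_{p,Q}\vartheta_{p',Q}$.

Here $\varphi(n)=\varphi_\sigma(n)$, so Lemma 11 shows that $\beta$ is effective whenever $\Gamma(\beta,n)\ne0$. By (12), $\beta$ determines $n$. So (12) defines a product on $QH$. It is commutative, associative and unital, because multiplication of series is.

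The case $n=0$ shows that the constant term is the coefficient of $\vartheta_0$. Part (a) then gives $\langle g_1,\dots,g_s\rangle=\langle g_1*\cdots*g_s\rangle$.

For uniqueness, let $0\ne g\in QH$. Choose a term $z^\beta\vartheta_n$ of $g$ minimizing the nonnegative integer $H(\beta+\varphi(n))$. Since every $H(e_j)$ is positive, its coefficient equals the coefficient of $z^{\beta+\varphi(n)+\varphi(-n)}$ in $\langle g,\vartheta_{-n}\rangle$. So the pairing is non-degenerate. The cases $s=2,3$ give $\langle g*g',g''\rangle=\langle g,g',g''\rangle$, which determines $g*g'$. ∎

By Lemma 11, expansion at $Q$ is a ring map $QH\to\Bbbk[N][[\mathrm{NE}(Y)]]$. It is injective because the pairing factors through it. The target is the ring of formal functions on the partial compactification $\operatorname{Spec}\Bbbk[\varphi_\sigma(N)\oplus\mathrm{NE}(Y)]$ of the Langlands dual seed torus $\operatorname{Spec}\Bbbk[\Lambda]$.

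### 7.3. Proof of Theorem 1(d)

Add the whole boundary to a large multiple of the given ample divisor. After further toric blow-ups, which are compatible with (12), we may assume that $Y$ carries an ample $G=\sum g_\rho D_\rho$ with all $g_\rho>0$. Then (12) gives
$$G\cdot\beta+G(\varphi(n))=G(\varphi(p))+G(\varphi(p')).$$
Only finitely many pairs $(\beta,n)$ with $\beta$ effective satisfy this. ∎

### 7.4. Blow-downs

Mandel also allows a blow-down $\eta:Y\to Y_0$ of boundary strata to a projective pair $(Y_0,D_0)$ with a coarser fan. Here $Y$ has had no toric blow-ups. The $s$-point function of $Y_0$ is the push-forward of that of $Y$, and we push (12) forward too.

The resulting sums are finite. Pairing (12) with $\eta^*D_0$ shows that each $\eta_*\beta$ allows only finitely many $n$. Then $n$ fixes the boundary degrees of $\beta$, and these together with $\eta_*\beta$ fix $\beta$. So everything descends once non-degeneracy is checked. For that, §7.2 needs a substitute for $H$: a nef divisor with positive coefficients that vanishes on $\ker\eta_*$.

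In [M], $\varphi$ is linear on the cones of the coarser fan, and the identification of curve classes makes the differences of the two versions of $\varphi$ span $\ker\eta_*$. So every $E_j$ vanishes on $\ker\eta_*$.

Write the pull-back of an ample divisor of $Y_0$ as $\nu^*\bar G-\sum b_jE_j$. Testing on the fibres in (Y3) gives $b_j>0$. Testing on the one-dimensional strata shows that $\bar G$ is nef. It is also big, so we may take it to have positive rational coefficients. For large $n$, the divisor $n\nu^*\bar G-\sum b_jE_j$ is the required substitute.

If $Y$ is a surface, $\eta^*\eta_*H$ works for every blow-down, which covers the Looijenga pairs of [GHK1]. In higher dimension one could also consider blow-downs on whose contracted curves some $E_j$ is nonzero. For those, the argument gives non-degeneracy only on elements whose $\eta^*\eta_*H$-degree is bounded below. This includes the completion used in [M, Lemma 3.4].
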